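\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{{\rm e}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\VEV}[1]{\left\langle #1\right\rangle}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf $N$-Point Amplitudes of Open Strings\\[2mm]
in Two-Dimensional Gravity with $c<1$ Matter}\\[12mm]
{\bf Abstract}\\[5mm]
\parbox{13cm}{\hspace{5mm}
Amplitudes of any number of open and closed string tachyons of type
$(1,s)$ are derived in two-dimensional gravity coupled to $c<1$
conformal field theories. The bulk and boundary cosmological constants
are both treated exactly. Each boundary contributes a trace in
finite-dimensional representations of $U_q(sl_2)$. For open strings on
the disk this evaluates the moduli integral in elementary functions. In
every genus it reduces the amplitude to one with a single cosmological
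operator on each boundary. The formula holds when the open string states
obey the Seiberg bound. For open strings on the disk we also go beyond
the bound, where the additional terms are factorizations through
intermediate tachyons.}
\end{center}

\section{Introduction}

Gravity coupled to a conformal field theory with $c\le1$ is a string
theory in which one may hope to integrate over the moduli exactly.
Tanii and Yamaguchi \cite{TY} computed the disk amplitude of three open
string tachyons for a free matter field and traced its poles to
factorizations. Bershadsky and Kutasov \cite{BK} treated any number of
tachyons. Both works require the Liouville zero mode to bring down a
non-negative integer number of cosmological operators, so that the
correlators are free field integrals.

Without this requirement the two- and three-point amplitudes, which have
no moduli, are known \cite{FZZ,PT,KPS,FPS}. So are the amplitudes made of
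cosmological operators alone \cite{KPS,HOS}. For the fields degenerate
at level two, the disk integral has been identified with a conformal
welding of random disks \cite{WELD}. For general tachyons there are
higher equations of motion \cite{BB} and recursion relations from the
ground ring \cite{BK,KOS,BM}. The relations assume that a ring generator
never fuses with three or more tachyons. This was questioned in
ref.\ \cite{HOS} for non-zero cosmological constants. Matrix model
operators for the Cardy boundary conditions were proposed in
ref.\ \cite{BIR} and matched with the disk two-point functions. Their
validity for more boundary segments and in higher genus was left open
there.

In this paper we obtain from the worldsheet the amplitudes of
arbitrarily many tachyons of type $(1,s)$, for interacting matter and
with no condition on the zero mode. The result, eq.\ (\ref{main}),
includes closed string tachyons and holds for any genus and any number
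of boundaries, under the bound (\ref{bound}) on the boundary conditions.
To derive it we determine all the boundary terms of the ground ring
identity and then solve the identity in closed form. For open strings on
the disk we remove the bound, in eq.\ (\ref{dissect}). At the
$(1,s)$ momenta, the $(+,+,-)$ amplitudes of ref.\ \cite{TY} are
contained as a special case, now with both cosmological constants and
with a non-integer number of cosmological operators.

The derivation uses the standard properties of Liouville theory listed
in section 2 and the zero mode description of degenerating surfaces
\cite{SEI}. It is not a construction of the path integral. We do not
treat continuous momenta or fields $(r,s)$ with both labels larger than
one. Worldsheet recursion relations for closed strings are discussed in
ref.\ \cite{ART}.

\section{Tachyons and Boundary Conditions}

We use the Liouville action
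\begin{equation}
S=\int d^2z\left[\frac1{4\pi}(\partial_a\phi)^2+\mu\e^{2b\phi}\right]
+\int dx\,\lambda\,\e^{b\phi},
\end{equation}
with $d^2z=d{\rm Re}\,z\,d{\rm Im}\,z$ and background charge $Q=b+1/b$.
We write
\begin{equation}
\begin{gathered}
\rho=b^2,\qquad q=\e^{i\pi\rho},\qquad
[n]=\frac{\sin\pi\rho n}{\sin\pi\rho},\qquad \theta_s=1-\rho s,\\
\beta_s=\frac{(s+1)b}2,\qquad k_s=\frac Q2-\beta_s=\frac{\theta_s}{2b},
\qquad \lambda=M\cosh t,\qquad M^2=\frac{\mu}{\sin\pi\rho}.
\end{gathered}
\end{equation}
Until section 6 we assume that $\rho<1$ and that $1/\rho$ is not an
integer. The matter is the diagonal minimal model with
$c=13-6(\rho+1/\rho)$. For open strings on the disk $\rho$ need not be
rational, since the matter correlators are then defined for generic
$\rho$ by their operator products \cite{FPS}.

We need the following properties of the operators
$B_\beta=\e^{\beta\phi}$ on the boundary \cite{FZZ,PT}. They have weight
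$\beta(Q-\beta)$ and obey $B_\beta=d(\beta)B_{Q-\beta}$. The
intermediate states are $B_{Q/2+iP}$, with measure $dP/4\pi$ on the real
line, together with discrete terms. A disk correlator has a pole
$1/(\sum\beta-Q)$ whose residue is the free correlator. The operator
$B_{-b/2}$ has a vanishing null vector when its two sides have
$t'=t\pm i\pi\rho$, so that
\begin{equation}
\lambda^2+\lambda'^2-[2]\lambda\lambda'=\mu\sin\pi\rho .
\label{null}
\end{equation}
For three successive arcs $\lambda,\lambda',\lambda''$ and separation
$r$, its operator product expansion (OPE) is
\begin{equation}
\begin{gathered}
B_{-b/2}\,B_{\beta_s}\sim r^{\rho(s+1)/2}B_{\beta_{s-1}}
-\frac{\Gamma(1+\rho)\Gamma(\theta_{s+1})}{\Gamma(1+\theta_s)}\,\nu\,
r^{1-\rho(s-1)/2}B_{\beta_{s+1}},\\
\nu=\lambda'+\frac{\lambda''-[s+1]\lambda}{[s]} .
\end{gathered}
\label{opeL}
\end{equation}
The three terms of $\nu$ are the beta integrals of one cosmological
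operator over the three arcs.

Each arc also carries a Cardy boundary condition $(1,\ell)$. Between
$\ell$ and $\ell'$ there are matter fields $\psi_s$ of type $(1,s)$ and
weight $1-\beta_s(Q-\beta_s)$, with
$s=|\ell-\ell'|+1,|\ell-\ell'|+3,\dots,\ell+\ell'-1$. Until section 6
we require on every arc
\begin{equation}
(2\ell-1)\rho<1 .
\label{bound}
\end{equation}
This says that all open string states obey the Seiberg bound $k_s>0$.

We label these fields by matrices. Let $V_\ell$ have the basis
$e_0,\dots,e_{\ell-1}$, with $e_j=0$ otherwise, and let
\begin{equation}
Ee_j=e_{j+1},\qquad Fe_j=[j][\ell-j]e_{j-1},\qquad
Ke_j=q^{2j+1-\ell}e_j .
\end{equation}
Then $[E,F]=(K-K^{-1})/(q-q^{-1})$. To $\psi_s$, with $\ell$ on its left
and $\ell'$ on its right, we associate
\begin{equation}
w_s:V_{\ell'}\to V_\ell,\qquad w_se_j=e_{j+a},\qquad
a=\tfrac12(s-1+\ell-\ell').
\end{equation}
The $w_s$ are a basis of the maps which commute with $E$. They satisfy
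$Kw_s=q^{s-1}w_sK$ and $w_sw_{s'}=w_{s+s'-1}$. The product is zero if
its label is not allowed.

Let us fix the normalization of the $\psi_s$. Take the arcs $\ell$,
$\ell'=\ell+\epsilon$, $\ell''$ with $\epsilon=\pm1$. In the basis of
ref.\ \cite{RUN} the coefficient of $\psi_{s+\eta}$ in $\psi_2\psi_s$,
for $\eta=\pm1$, is the hypergeometric fusion matrix
\begin{equation}
f_{\epsilon\eta}(\ell,s)=
\frac{\Gamma(1-\epsilon\theta_\ell)\Gamma(\eta\theta_s)}
{\prod_\pm\Gamma\bigl(\frac12(1-\epsilon\theta_\ell+\eta\theta_s
\pm\theta_{\ell''})\bigr)} .
\end{equation}
We rescale the two fields $\psi_2$ which join $\ell$ and $\ell'$ by
factors whose product is
\begin{equation}
Z=-\frac{\pi\,\Gamma(1+\rho)}
{\sin\pi\rho\;\Gamma(1-\epsilon\theta_\ell)
\Gamma(1+\epsilon\theta_{\ell'})} .
\end{equation}
For $\ell''=\ell$, the coefficient $Zf_{\epsilon+}(\ell,2)$ depends on
$\ell$ only through
$\Gamma(\theta_1+\theta_\ell)\Gamma(\theta_1-\theta_\ell)$ and is the
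same for both $\epsilon$. Hence the component of highest label in a
product of $s-1$ fields $\psi_2$ is independent of the intermediate
arcs. We take it as the definition of $\psi_s$. The component of highest
label in any OPE is then given by the product of the matrices $w$. The
other coefficient in $\psi_2\psi_s$ is
$Zf_{\epsilon-}(\ell,s)f_{-\epsilon,+}(\ell',s-1)$. Using
$\Gamma(x)\Gamma(1-x)=\pi/\sin\pi x$ we find
\begin{equation}
\begin{gathered}
\psi_2\,\psi_s\sim r^{\rho(s-1)/2}\psi_{s+1}
+\frac{\Gamma(1+\rho)\Gamma(\theta_{s-1})}{\Gamma(1+\theta_s)}\,\kappa\,
r^{1-\rho(s+1)/2}\psi_{s-1},\\
\kappa=\frac{\cos\pi\rho(s+\epsilon\ell)-\cos\pi\rho\ell''}
{2\sin\pi\rho\,\sin\pi\rho s} .
\end{gathered}
\label{opeM}
\end{equation}
This is the Coulomb gas normalization (compare ref.\ \cite{FPS}). The
mirror images of eqs.\ (\ref{opeL}) and (\ref{opeM}) also hold.

Near the boundary, the component of highest label in the bulk field
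$\Psi_s$ of type $(1,s)$ is
$R_s(2\,{\rm Im}\,z)^{\rho(s-1)^2/2}\psi_{2s-1}$, with $R_1=1$. The
constant $R_s$ is the same for all $\ell\ge s$. Indeed, the component of
label $2s$ in $\Psi_s(z)\psi_2(y)$ is the single conformal block
$|z-y|^{\rho(s-1)}(2\,{\rm Im}\,z)^{\rho(s-1)^2/2}$, which has the same
coefficient on both sides of $y$.

The open and closed string tachyons are
\begin{equation}
O_{\rm o}(w_s)=\frac{\Gamma(\theta_s)}{\Gamma(\theta_1)}
\int dx\,\psi_sB_{\beta_s},\qquad
O_{\rm c}(s)=\frac{\gamma(\rho)}{\gamma(\rho s)}
\int d^2z\,\Psi_s\e^{2\beta_s\phi},
\label{tach}
\end{equation}
where $\gamma(x)=\Gamma(x)/\Gamma(1-x)$ and $\rho s<1$. For $s=1$ they
are the cosmological operators. Closed strings are inserted by adding
$\sum_{s\ge2}g_sO_{\rm c}(s)$ to the action and expanding in the $g_s$.
We put $g_1=\mu$. The disk amplitude of just two open strings is, as
usual \cite{KPS,HOS}, $2k_sd(\beta_s)$ times the matter two-point
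function and the prefactors in eq.\ (\ref{tach}). An amplitude whose
matter correlator vanishes identically is zero.

\section{$N$-Point Tachyon Amplitudes}

In this section we state the result and work out some cases. To an arc
$(\ell,\lambda)$ we assign the $\ell\times\ell$ matrices
\begin{equation}
\Lambda=K(\lambda+F)+\sin\pi\rho\sum_{s\ge1}R_sg_s\,(qE)^s,\qquad
G(\xi)=(\Lambda-\xi)^{-1}K .
\label{Lambda}
\end{equation}
Consider a connected surface of any genus with $h$ boundaries. Each
boundary carries $N\ge1$ open string tachyons $v_i=w_{s_i}$ in a fixed
cyclic order, where $N$ may depend on the boundary. The $i$-th arc lies
to the left of $v_i$. (We exclude the disk with a single insertion.)
Let $W(\lambda_1,\dots,\lambda_h)$ be the amplitude on the same surface,
with the same $g_s$, when every boundary has $\ell=1$ and one
cosmological operator. It is a Laplace transform in the boundary
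lengths and is analytic for ${\rm Re}\,\lambda_\alpha>0$. The amplitude
is
\begin{equation}
A=\oint\prod_{\alpha=1}^h\frac{d\xi_\alpha}{2\pi i}\;
W(\xi_1,\dots,\xi_h)\prod_{\alpha=1}^h
\tr\bigl[G_1(\xi_\alpha)v_1\cdots G_N(\xi_\alpha)v_N\bigr]_\alpha .
\label{main}
\end{equation}
The contours run clockwise around the eigenvalues of the $\Lambda_i$.

We will see in section 5 that for $g_{s\ge2}=0$ these eigenvalues are
\begin{equation}
M\cosh(t+i\pi\rho j),\qquad j=1-\ell,\ 3-\ell,\ \dots,\ \ell-1 .
\label{spec}
\end{equation}
For real $t$ they lie in the right half-plane, by eq.\ (\ref{bound}).
In this case $\Lambda$ is a twisted primitive element of $U_q(sl_2)$,
whose spectrum was found by Koornwinder \cite{KOO}. The values
(\ref{spec}) are the ones in the relation between branes proposed by
Seiberg and Shih \cite{SS}. Eq.\ (\ref{main}) says that the brane $\ell$
is an elementary brane with the matrix cosmological constant $\Lambda$,
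and that open string tachyons shift $\lambda$ by the matrices $w_s$. In
a closed string background the eigenvalues (\ref{spec}) are corrected by
the terms $1<s<\ell$ of eq.\ (\ref{Lambda}).

On the disk without closed strings
$W(M\cosh t)=W_0\cosh(t/\rho)$ with $W_0\propto M^{1/\rho}$
\cite{FZZ,KPS}. This function equals $(-1)^{\ell-1}W(\lambda)$ at all
the points (\ref{spec}). For generic $\lambda_i$ we therefore obtain
\begin{equation}
A=W_0\sum_{i=1}^N(-1)^{\ell_i-1}\cosh\frac{t_i}{\rho}\,
\oint_{{\rm spec}\,\Lambda_i}\frac{d\xi}{2\pi i}\,
\tr\bigl[G_1v_1\cdots G_Nv_N\bigr] .
\label{disk}
\end{equation}
Each remaining integral is a finite sum of residues and is a rational
function of the $\lambda_i$, $\mu$ and $q$.

Suppose that every tachyon has its largest label
$s_i=\ell_i+\ell_{i+1}-1$. Then $v_i$ has rank one and the trace is a
product of corner elements of the $G_i$:
\begin{equation}
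\tr\bigl[G_1v_1\cdots G_Nv_N\bigr]=\prod_{i=1}^N
\frac{(-1)^{\ell_i-1}\prod_{j=1}^{\ell_i-1}[j]^2}{\det(\Lambda_i-\xi)} .
\label{corner}
\end{equation}
Thus the matrix model operators of ref.\ \cite{BIR} for these tachyons
hold for every $N$. The amplitude does not depend on the order of the
arcs, as was conjectured there.

For example, take four tachyons $s=2$ on the disk, with
$\ell_i=(1,2,1,2)$ and $\rho<1/3$. In terms of the divided difference
$W[\xi_1,\dots,\xi_n]=\sum_iW(\xi_i)/\prod_{j\ne i}(\xi_i-\xi_j)$,
\begin{equation}
A=-W[\lambda_1,\lambda_2^+,\lambda_2^-,\lambda_3,
\lambda_4^+,\lambda_4^-],\qquad
\lambda_i^\pm=M\cosh(t_i\pm i\pi\rho).
\label{four}
\end{equation}
This is also the amplitude of six cosmological operators, which gives an
independent check. At $\rho=1/5$ both amplitudes have the pole
$1/(6b-Q)$, and the residues are free Liouville integrals. The matter
four-point function is proportional to
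$x^{1-3\rho/2}(1-x)^{\rho/2}\,{}_2F_1(1-\rho,\rho;2-2\rho;x)$, with the
normalization given by eq.\ (\ref{opeM}). The two residues agree if
\begin{multline}
\left[\frac{\Gamma(\frac15)\Gamma(\frac35)}{3\,\Gamma(\frac45)}\right]^2
\int_0^1dx\,x^{-1/5}(1-x)^{-4/5}\,
{}_2F_1(\tfrac45,\tfrac15;\tfrac85;x)\\
=\int_{0<x_1<x_2<x_3<1}d^3x\prod_i\bigl(x_i(1-x_i)\bigr)^{-2/5}
\prod_{i<j}(x_j-x_i)^{-2/5}.
\end{multline}
Watson's ${}_3F_2$ sum on the left and Selberg's integral on the right
both give
$[\Gamma(\frac15)\Gamma(\frac25)\Gamma(\frac35)]^2/6\Gamma(\frac45)^3$.

\section{Ward Identities}

Here we derive an identity among the amplitudes. Insert
$B_{-b/2}\psi_2$ at a point $y$ between $v_N$ and $v_1$. Its left arc is
$(\ell,\lambda)$ and its right arc is $(\ell',\lambda')$, subject to
eq.\ (\ref{null}). Let $u=w_2$ be its matrix. Denote the Liouville and
matter correlators by $L$ and $\hat L$. On the upper half-plane they
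obey
\begin{equation}
\left(\pm\frac1\rho\,\partial_y^2+\sum_i\Bigl[\frac{h_i}{(y-x_i)^2}
+\frac{\partial_i}{y-x_i}\Bigr]\right)
\left\{\begin{matrix}L\\ \hat L\end{matrix}\right\}=0 ,
\end{equation}
where a bulk point counts as the two points $z$ and $\bar z$. The
Liouville and matter weights $h_i$ add up to one. Hence the current
\begin{equation}
J^y=\frac1\rho\bigl(\hat L\,\partial_yL-L\,\partial_y\hat L\bigr),
\qquad J^i=\frac{L\hat L}{y-x_i}
\label{current}
\end{equation}
is conserved. This is the closed form on moduli space associated with
the ground ring generator \cite{WIT,BK}. It exists on any surface, and
near a collision of operators it is given by eq.\ (\ref{current}) up to
less singular terms. Its total flux out of moduli space is zero.

First we find which degenerations carry flux. Let the surface consist
of components joined by long strips and tubes. Each component has its
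own Liouville zero mode $\varphi$, which the potential confines to
$\varphi\lesssim0$. Its weight is $\e^{\sigma\varphi}$, with \cite{SEI}
\begin{equation}
\sigma=\sum_{\rm boundary}\beta+2\sum_{\rm bulk}\beta
+\frac Q2\,n_{\rm strips}+Q\,n_{\rm tubes}-Q\chi .
\end{equation}
Here $\chi$ is the Euler number of the component, and $\sigma$ is
additive under gluing. Consider a strip of length $T$ which carries a
matter field of weight $k^2+(c-1)/24$. Up to powers of $T$ it
contributes
\begin{equation}
\exp\Bigl(-k^2T-\frac{(\delta\varphi)^2}{4T}\Bigr)
\le\e^{-k|\delta\varphi|},
\label{strip}
\end{equation}
where $\delta\varphi$ is the difference of the zero modes at its ends. A
tube contributes the square of this. In a strip $k=k_S$ for some label
$S$, and $k_S>0$ by eq.\ (\ref{bound}). In a tube we can take $k>0$,
since no field of the minimal model has $k=0$.

We integrate first over the overall zero mode. The total weight is then
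at most $\exp\bigl(-\int_0^\infty dp\sum_U\Delta(U)\bigr)$. Here $U$
runs over the connected pieces of the set of components with
$\varphi<-p$. These are proper parts of the surface, and
\begin{equation}
\Delta(U)=\sigma(U)+\sum_{\rm strips}k+2\sum_{\rm tubes}k ,
\end{equation}
summed over the strips and tubes which end on $U$. Equality in
eq.\ (\ref{strip}) requires $|\delta\varphi|=2kT$. Therefore any
degeneration, single or multiple, is exponentially suppressed unless it
cuts off a piece with $\Delta\le0$.

All the charges are positive except $-b/2$, and every boundary carries a
tachyon. So $\sigma(U)<0$ is possible only in three cases.
\begin{itemize}
\item[(i)] $U$ is a disk with two strips, containing only the point $y$.
Then $\sigma=-b/2$. The two values of $k$ are positive and differ by
$b/2$, so $\Delta>0$.
\item[(ii)] $U$ is a sphere with one tube and at least two tachyons.
Then $\sigma=-2k_{S'}$ with $S'+1=\sum(s+1)$. The matter fusion rule
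gives $S-1\le\sum(s-1)$, so $\Delta=b(S'-S)>0$.
\item[(iii)] $U$ is a disk with one strip, $n$ open and $m$ closed
string tachyons. Let $n_y=1$ if it contains $y$, and $n_y=0$ otherwise.
Then $\sigma=-k_{S'}$, where
\[
S'+1=\sum_{\rm open}(s+1)+2\sum_{\rm closed}(s+1)-n_y .
\]
The fusion rule gives
\[
S-1\le\sum_{\rm open}(s-1)+2\sum_{\rm closed}(s-1)+n_y .
\]
Hence $\Delta=\frac b2(S'-S)\ge b\,(n+2m-n_y-1)$.
\end{itemize}
For $n_y=0$ a degeneration has $n+2m\ge2$. Thus the amplitudes
themselves converge absolutely. For $n_y=1$ there is flux only when $y$
meets one open string tachyon, two open string tachyons, or one closed
string tachyon. In the last two cases only the highest label $S=S'$
contributes. This establishes, under eq.\ (\ref{bound}), the assumption
mentioned in the introduction. The count (iii), applied to a whole disk
minus one tachyon, also shows that the Liouville correlators are away
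from their poles, with one exception treated below.

Now we compute the three kinds of flux. We quote them in units of
$\Gamma(\rho)$ and in the normalization (\ref{tach}).

Let $y$ approach one tachyon of label $s$. Here we use the exact OPE,
which replaces the pair by one operator and does not change the count
for larger pieces. For terms $L\sim r^\alpha$ and
$\hat L\sim r^{\hat\alpha}$ the outward flux is
\begin{equation}
\Bigl(1-\frac{\alpha-\hat\alpha}\rho\Bigr)r^{\alpha+\hat\alpha-1}.
\end{equation}
If the labels in eqs.\ (\ref{opeL}) and (\ref{opeM}) differ, then
$\alpha-\hat\alpha=\rho$. The leading term cancels, and the next one
vanishes at least as fast as $r^{\rho s}$. If both labels are $s\mp1$,
the flux is $\pm\theta_s/\rho$. The tachyon $v=w_s$ is therefore
replaced by
\begin{equation}
u\circ v=\kappa\,w_{s-1}+\nu\,uv .
\label{action}
\end{equation}
For a tachyon to the left of $y$ we get the mirror image $v\circ u$. In
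it $(\ell,\lambda)$ and $(\ell',\lambda')$ are exchanged, and
$(\ell'',\lambda'')$ is again the arc beyond $v$.

Next let $y$ approach two neighboring tachyons at $x_1<x_2$. The leading
term of $L\hat L$ is
$|y-x_1|^{\rho s_1}|y-x_2|^{\rho s_2}(x_2-x_1)^{-\rho(s_1+s_2)}$ times
an operator of label $s_1+s_2$. The outward flux through a surface of
constant $x_2-x_1$ is
\begin{equation}
-\int dy\,\frac{|y|^{\rho s_1}|y-1|^{\rho s_2}}{y(y-1)} .
\label{contact}
\end{equation}
It converges whenever the label $s_1+s_2$ is allowed. The ranges $y<0$,
$0<y<1$ and $y>1$ give beta functions, which in our normalization become
\begin{equation}
-\frac1{[s_1]},\qquad \frac{[s_1+s_2]}{[s_1][s_2]},\qquad
-\frac1{[s_2]} .
\end{equation}

Finally let a closed string tachyon approach $y$. The leading term is
$R_s|z-y|^{2\rho s}(2\,{\rm Im}\,z)^{-2\rho s}$ times the operator with
matrix $E^{s-1}u$. The flux through a surface of constant ${\rm Im}\,z$
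is
\begin{equation}
-R_s\,2^{-2\rho s}\int_{-\infty}^\infty dy\,(1+y^2)^{\rho s-1}
=-R_s\frac{\pi\Gamma(\theta_{2s})}{\Gamma(\theta_s)^2},
\label{closedflux}
\end{equation}
or $-R_s\sin\pi\rho s$ in our normalization. These contact coefficients
are those found in ref.\ \cite{BK} for $\mu=\lambda=0$.

Adding the fluxes, and showing only the operators near $y$, we obtain
\begin{multline}
\VEV{v_N,\ u\circ v_1}+\VEV{v_N\circ u,\ v_1}
+\VEV{v_N,\ \omega,\ v_1}
+\frac{[s_N+s_1]}{[s_N][s_1]}\VEV{v_Nuv_1}\\
-\frac1{[s_1]}\VEV{uv_1v_2}-\frac1{[s_N]}\VEV{v_{N-1}v_Nu}=0 ,
\label{ward}
\end{multline}
where
\begin{equation}
\omega=\sum_{s\ge2}R_sg_s\sin\pi\rho s\;E^{s-1}u .
\end{equation}
A product without commas is a single tachyon. For $N=1$ the last three
terms are absent.

Two cases on the disk need separate treatment. Let $n$ and $m$ now be
the total numbers of open and closed string tachyons.

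For $n=2$, $m=0$ there is no modulus, and the labels must be $s$ and
$s+1$. The three-point coefficient of $L\hat L$ can be evaluated with
either of the two OPEs. The first two terms of eq.\ (\ref{ward}) are
equal to this coefficient times $\mp\theta_s\theta_{s+1}/b\rho$ and a
common factor. Here one $\theta$ comes from the flux and the other from
the factor $2k$ of the two-point amplitude. So eq.\ (\ref{ward}) holds
with the remaining terms absent.

For $n+2m=3$, compare the label $S$ of each open string tachyon with the
highest label $S'$ of all the other operators together. If $S>S'$ for
some tachyon, every term of eq.\ (\ref{ward}) vanishes. If $S<S'$ for
all of them, the two-point amplitudes in eq.\ (\ref{ward}) vanish. The
other terms are then the fluxes through the two ends of the
one-dimensional moduli space, and they cancel.

If $S=S'$, the correlator $L$ is on a pole. We put this tachyon at
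infinity and change its charge to $\beta_S+\delta$. The current remains
conserved in the two relative coordinates, which fill a sector, and
$L\simeq-d(\beta_S)L_{\rm free}/\delta$. The flux $\Phi$ toward the tip
of the sector scales with the size as a power $2k_S\delta+O(\delta^2)$.
By conservation, the flux through the two sides per unit logarithm of
the size is this power times $\Phi$. As $\delta\to0$ it tends to
$-2k_Sd(\beta_S)$ times the integral (\ref{contact}) or
(\ref{closedflux}), multiplied by the matter two-point function. This is
minus the contact term of eq.\ (\ref{ward}). The flux through the sides
gives the first two terms of eq.\ (\ref{ward}). Indeed, the pole occurs
there only in channels whose Liouville and matter labels differ. Their
flux vanishes when the sides approach the collisions, a limit which we
take after the finite part in $\delta$. Thus eq.\ (\ref{ward}) holds in
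this case too.

\section{Solution of the Ward Identities}

We first show that the trace in eq.\ (\ref{main}) satisfies
eq.\ (\ref{ward}) for every $\xi$. Put $\tilde u=Fu-q^{-1}uF$.
Explicitly,
\begin{equation}
\begin{aligned}
\ell'=\ell+1:&\qquad ue_j=e_j, &
\tilde ue_j&=-q^{j-\ell'}[j]\,e_{j-1},\\
\ell'=\ell-1:&\qquad ue_j=e_{j+1}, &
\tilde ue_j&=q^{j}[\ell'-j]\,e_j .
\end{aligned}
\end{equation}
In both cases
\begin{equation}
K\tilde u=q^{-1}\tilde uK,\qquad F\tilde u=q\,\tilde uF,\qquad
E\tilde u-\tilde uE=uK .
\end{equation}
The last relation implies
$K^{-1}(E^s\tilde u-\tilde uE^s)=q^{-s}[s]E^{s-1}u$. Define
\begin{equation}
D=G^{-1},\qquad I=\tilde u+(q\lambda'-\lambda)u,\qquad
\bar I=K^{-1}IK=q\tilde u+(\lambda'-q^{-1}\lambda)u .
\end{equation}
Primes on $D$, $G$ and $\Lambda$ will refer to the corresponding arcs.
In $DI-\bar ID'$ the terms proportional to $\xi$ and to $\tilde u$
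cancel, and we find
\begin{equation}
DI-\bar ID'=\bigl(\mu\sin\pi\rho-\lambda^2-\lambda'^2
+[2]\lambda\lambda'\bigr)u+\omega=\omega
\label{intertwine}
\end{equation}
by eq.\ (\ref{null}). Equivalently,
\begin{equation}
G\bar I-IG'+G\,\omega\,G'=0 .
\label{GI}
\end{equation}

For $g_{s\ge2}=0$, eq.\ (\ref{intertwine}) reads $\Lambda I=I\Lambda'$.
The map $I$ is injective when $\ell'=\ell-1$. So the spectrum of
$\Lambda$ contains those of $\Lambda'$ for both $t'=t\pm i\pi\rho$.
Eq.\ (\ref{spec}) follows by induction on $\ell$.

Let $v=w_s$, and let $w$ be $uv$ or $vu$. Put
\begin{equation}
{\rm ad}\,w=Fw-q^{-s}wF,\qquad
\partial w=D_{\rm L}w-q^{-s}wD_{\rm R},
\end{equation}
where L and R denote the arcs on the two sides of $w$. Since $w$
commutes with $E$ and $Kw=q^swK$, we have
\begin{equation}
\partial w={\rm ad}\,w+(\lambda_{\rm L}-q^{-s}\lambda_{\rm R})w,\qquad
[E,{\rm ad}\,w]=[s]\,wK .
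\end{equation}
It follows that the two combinations
\begin{equation}
q\tilde uv-\frac{q^s}{[s]}\,{\rm ad}(uv),\qquad
\frac1{[s]}\,{\rm ad}(vu)-v\tilde u
\end{equation}
commute with $E$. They are therefore multiples of $w_{s-1}$, and the
multiples can be read off from their action on $e_0$. With $ve_0=e_a$
they are
\begin{equation}
\begin{aligned}
\ell'=\ell+1:&\qquad -\frac{[a][a+\ell'']}{[s]}, &&
\frac{[a][\ell''-a]}{[s]},\\
\ell'=\ell-1:&\qquad \frac{[\ell'-a][s-1-a]}{[s]}, &&
\frac{[a+1][\ell''-a-1]}{[s]}-[\ell'] .
\end{aligned}
\end{equation}
Now use $2\sin^2\!\pi\rho\,[m][n]=\cos\pi\rho(m-n)-\cos\pi\rho(m+n)$.
The first column is $\kappa$ of eq.\ (\ref{opeM}) and the second is its
mirror image. Eliminating ${\rm ad}$ in favor of $\partial$, and using
$q^{\pm s}+q^{\mp1}[s]=[s+1]$, we get
\begin{equation}
\bar Iv=u\circ v+\frac{q^s}{[s]}\,\partial(uv),\qquad
-vI=v\circ u-\frac1{[s]}\,\partial(vu).
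\label{decomp}
\end{equation}
The coefficient $\nu$ of the Liouville OPE has reappeared here from the
matrix algebra.

Insert eq.\ (\ref{GI}) between $v_N$ and $v_1$ in the trace and apply
eq.\ (\ref{decomp}). Each term $\partial w$ cancels a neighboring $G$:
\begin{equation}
G_{\rm L}\,\partial w\,G_{\rm R}=wG_{\rm R}-q^{-s}G_{\rm L}w .
\end{equation}
This produces $uv_1v_2$ with coefficient $-1/[s_1]$ and $v_{N-1}v_Nu$
with coefficient $-1/[s_N]$. The coefficient of $v_Nuv_1$ is
\begin{equation}
\frac{q^{s_1}}{[s_1]}+\frac{q^{-s_N}}{[s_N]}
=\frac{[s_N+s_1]}{[s_N][s_1]} .
\end{equation}
The result is exactly eq.\ (\ref{ward}). For $N=1$ the terms
$\partial w$ leave $\tr w=0$. For the disk with $n=2$, $m=0$ the contact
terms integrate to $\pm W(\lambda)\,\tr Kw_S$ with $S>1$, which is also
zero.

It remains to show that the solution is unique. First let all the arcs
have $\ell=1$, so that $G=1/(\lambda-\xi)$. At fixed $\phi$ and fixed
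position of one operator, let $l$ be the length of a boundary. The
ordered integral over its other $N-1$ cosmological operators is
\begin{equation}
\int\prod_idl_i\;\delta\Bigl(l-\sum_il_i\Bigr)\e^{-\sum_i\lambda_il_i}
=\oint\frac{d\xi}{2\pi i}\,\frac{\e^{-\xi l}}{\prod_i(\lambda_i-\xi)} .
\end{equation}
This gives eq.\ (\ref{main}). For the disk with two or three insertions
the same formula is found in refs.\ \cite{KPS,HOS}.

Let $A'$ be the difference of the two sides of eq.\ (\ref{main}). It
satisfies eq.\ (\ref{ward}). We prove $A'=0$ by induction on $n+2m$ and,
at fixed $n+2m$, on $\sum_i\ell_i$. We work in the domain
${\rm Re}\,t>0$, $|{\rm Im}\,t|+\pi\rho(\ell-1)<\pi/2$ for each arc,
which is preserved by the steps below. The last four terms of
eq.\ (\ref{ward}) have smaller $n+2m$, so they drop out. Choose an arc
$(\ell,\lambda)$ with the largest $\ell\ge2$, and let $w_s$ be the
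tachyon on its right. We use the identity with $\ell'=\ell-1$. Its
second term has smaller $\sum_i\ell_i$, so $A'$ vanishes on every
operator of the form $u\circ v$. (A similar reduction was applied to
three-point amplitudes in ref.\ \cite{HOS}.)

If $s\ge2$, then $w_s=uv$, where $v=w_{s-1}$ has $\ell-1$ on its left.
We subtract the operators (\ref{action}) for the two values
$\lambda'=M\cosh(t\pm i\pi\rho)$. The term with $\kappa$ cancels and
leaves $2iM\sinh t\,\sin\pi\rho\;w_s$. Hence $A'$ vanishes on $w_s$. If
$s=1$, we take $v=w_2$ and obtain
\begin{equation}
u\circ v=\frac{[\ell-1]}{[2]}\,w_1+\nu\,w_3 .
\end{equation}
Since $A'$ vanishes on $w_3$, it vanishes on $w_1$. This completes the
derivation of eq.\ (\ref{main}).

\section{Factorizations}

Here we remove the bound (\ref{bound}) for open strings on the disk. Let
the $\ell_i$ be arbitrary and let $\rho>0$ be generic. Values $\rho>1$
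describe the fields $(s,1)$ of the theory with coupling $1/b$. We keep
the operators (\ref{tach}). For $\rho s>1$ they are $d(\beta_s)$ times
the operators which obey the Seiberg bound. Power divergences of the
moduli integral are dropped as usual.

Denote by $\hat A$ the right-hand side of eq.\ (\ref{disk}). It is
meromorphic in $\rho$ at fixed $M$ and $t_i$, and it equals the
amplitude for small $\rho$. The amplitude itself is only piecewise
analytic, for the following reason.

Draw a polygon whose vertices are the arcs and whose sides are the
tachyons. The moduli space is covered by regions corresponding to the
triangulations of this polygon. In each region we expand in conformal
blocks and integrate over the moduli. A diagonal which joins the arcs
$i$ and $j$ carries a matter label $S$ allowed between $\ell_i$ and
$\ell_j$, and it contributes
\begin{equation}
\int\frac{dP}{4\pi}\sum_{n\ge0}\frac{f_n(P)}{P^2+k_S^2+n} .
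\label{prop}
\end{equation}
The $f_n$ are even and meromorphic in $P$. The contour is the real line,
deformed around those poles of the structure constants which give the
discrete terms.

We increase $\rho$ along a path slightly above the real axis. The poles
of the denominators with $n\ge1$ never reach the real line. The tachyon
poles $P=\pm ik_S$ cross it when $\rho S$ passes through one. For
generic $\rho$ they are not poles of the structure constants, because
the Liouville correlators on the two sides of the diagonal are finite at
small $\rho$. In the continuation $\hat A$ the contour is dragged along
by the tachyon poles, while in the amplitude it is not. For $k_S<0$ the
true integral (\ref{prop}) thus exceeds the continued one by
\begin{equation}
\frac{2\pi i}{4\pi}\Bigl(\mathop{\rm Res}_{P=-ik_S}
-\mathop{\rm Res}_{P=ik_S}\Bigr)\frac{f_0(P)}{P^2+k_S^2}
=-\frac{f_0(ik_S)}{2k_S} .
\end{equation}
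At this momentum the intermediate state is the tachyon $w_S$. The
function $f_0$ is the product of the two halves of the disk, divided by
$d(\beta_S)$ and by the matter two-point function. The residue is
therefore $-\hat A_{\rm L}\hat A_{\rm R}/\hat A_2(S)$, where
$\hat A_2(S)$ is the two-point amplitude between the arcs $i$ and $j$.

Taking these residues in all the momenta, we obtain
\begin{equation}
A=\sum_{\rm dissections}\ \sum_{\{S\}:\ \rho S>1}\
\prod_{\rm faces}\hat A\ \prod_{\rm diagonals}
\Bigl(-\frac1{\hat A_2(S)}\Bigr) .
\label{dissect}
\end{equation}
The first sum is over all sets of non-crossing diagonals, including the
empty set. Every factor is given by eq.\ (\ref{disk}).

For instance, when $1/3<\rho<1$ the amplitude (\ref{four}) acquires one
more term, from $S=3$:
\begin{equation}
A=-W[\lambda_1,\lambda_3,\lambda_2^\pm,\lambda_4^\pm]
+\frac{W[\lambda_1,\lambda_2^\pm,\lambda_4^\pm]\,
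W[\lambda_3,\lambda_2^\pm,\lambda_4^\pm]}
{W[\lambda_2^\pm,\lambda_4^\pm]} .
\end{equation}
Both signs are included in each list, and
$W(\lambda_i^\pm)=-W(\lambda_i)$. There are no discrete terms in this
range and the moduli integral converges. The formula therefore extends
by continuity to the Lee--Yang and Ising points $\rho=2/5$ and
$\rho=3/4$.

Eq.\ (\ref{dissect}) can be checked for all $N$ by taking $\ell_i=1$ and
$\rho>1$. Every diagonal then contributes, and
$\hat A=(-1)^{n-1}W[\cdots]$ for a face with $n$ vertices. The sum over
dissections is the formula of Floater and Lyche \cite{FL} for the
divided differences of an inverse function. It gives
\begin{equation}
A=(-1)^N\,\lambda[W_1,\dots,W_N]\prod_{i=1}^NW[\lambda_i,\lambda_{i+1}],
\qquad W_i=W(\lambda_i).
\end{equation}
The product consists of the reflection coefficients of the external
legs. The other factor is the amplitude of $N$ operators
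$\e^{\phi/b}$, in which $\lambda$ and $W$ exchange their roles, as the
duality $b\to1/b$ requires.

Eqs.\ (\ref{disk}) and (\ref{dissect}) thus give all the disk amplitudes
of open string tachyons of type $(1,s)$ for generic $c<1$. Every
departure from the trace formula is a factorization through a tachyon
which has crossed the Seiberg bound.

\end{document}
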